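# $\mathcal M_{15,3}$ IS RATIONALLY CONNECTED

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $C$ be a smooth complex projective curve moving in a pencil on a surface. Any base point of the pencil can be marked, so the pencil defines rational curves in the moduli spaces $\overline{\mathcal M}_{g,n}$ of pointed curves. If there are enough of these curves, the moduli space is uniruled. They need not connect it: $\mathcal M_{11,9}$ is covered by pencils on K3 surfaces, yet it dominates a moduli space of pointed K3 surfaces of non negative Kodaira dimension, ([Ba]).

This note is about genus 15, where the situation is as follows. $\mathcal M_g$ is unirational for $g\le 14$, (see [Ve]). Chang and Ran proved that $\mathcal M_{15}$ has negative Kodaira dimension, and Bruno and Verra that it is rationally connected, ([CR], [BV]). From the construction of [BV], Benzo deduced that $\mathcal M_{15,1}$ and $\mathcal M_{15,2}$ are uniruled, ([Be]). The same construction enters the recent proof by Farkas and Verra that $\mathcal M_{16}$ is uniruled, ([FV]). In the opposite direction, $\mathcal M_{15,9}$ is of general type, ([Ka]). We show that the theorem of Bruno and Verra remains true with three marked points:

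**(1.1) MAIN THEOREM** *$\mathcal M_{15,n}$ is rationally connected for $n\le 3$.*

In [BV] two general points of $\mathcal M_{15}$ are joined through a unirational boundary divisor. For $n=3$ the corresponding divisor is a quotient of $\mathcal M_{14,5}$, which is not known to be rationally connected. Moreover the available pencils do not pass through a general point of $\mathcal M_{15,3}$. We therefore argue differently, and exclude any dominant rational map
$$\varphi:\mathcal M_{15,3}\dashrightarrow Z$$
to a non uniruled variety of positive dimension.

Here is an outline. A general $y=(C,x_1,x_2)\in\mathcal M_{15,2}$ carries at least $1430$ pencils $A$ of degree 9 having $x_1$ and $x_2$ in one fibre. Each $A$ gives a canonical surface $S\supset C$ and a rational curve through $y$, with tangent vector $v_A$. We show that $\varphi^*K_Z$ is trivial on these surfaces. It follows that $v_A$ defines a normal vector field along $\varphi(C)$ with many zeros. There are then two possibilities.

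- These fields are not all proportional. Then they produce a stable rank two bundle on $C$ with canonical determinant and 9 sections, against a theorem of Teixidor.
- They are all proportional. Then $C$ maps birationally to a curve on a K3 or Enriques surface, against a count of moduli.

Several ingredients are borrowed. The surfaces are those of [BV], and the pencils in $\overline{\mathcal M}_{15,2}$ are studied in [Be] and [FV]. Curves which sweep out a divisor and meet it non negatively are used in [CR], [AB] and [FV]. The comparison between the number of pencils of minimal degree and the degree of a Grassmannian comes from the theory of Lazarsfeld–Mukai bundles, (cfr. [Vo]). The reduction to Teixidor's theorem by an elementary transformation also appears in [F2], 1.3.

We do not decide the cases $4\le n\le 8$ of the following

**(1.2) PROBLEM** *What is the largest $n$ such that $\mathcal M_{15,n}$ is rationally connected?*

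## 2. Pencils of degree 9 through two points of a curve of genus 15.

We write line bundles additively. Let $C$ be a general curve of genus 15 and $K$ its canonical bundle. We will use these standard properties, (cfr. [ACGH]):

(a) $h^0(M)h^1(M)\le 15$ for every line bundle $M$. In particular $C$ has gonality 9. If $h^0(M)\ge4$ then $\deg M\ge 15$, and $h^0(M)=4$ when the degree is 15.

(b) $W^1_9(C)$ is a smooth curve. Each $A\in W^1_9(C)$ is a base point free pencil, and $h^0(K-2A)=0$.

(c) If $C$ covers a curve with degree $e$ and $2\le e\le 18$, then that curve is rational and $e\geq 9$.

Let $\mathcal W$ be the moduli space of the pairs $(C,A)$. It is irreducible of dimension 43. For a general $y=(C,x_1,x_2)\in\mathcal M_{15,2}$ we put
$$\mathcal A(y)=\{A\in W^1_9(C)\ :\ h^0(A-x_1-x_2)=1\}.$$
We denote by $D_A$ the divisor of $|A|$ containing $x_1+x_2$.

A general $A$ has full symmetric monodromy. Hence the pairs $(y,A)$, with $y$ general, form an irreducible variety $\mathcal H$ of dimension 44 which dominates $\mathcal W$. Since $\dim\mathcal M_{15,2}=44$, a property of the general point of $\mathcal H$ holds for *every* $A\in\mathcal A(y)$ when $y$ is general.

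**(2.1) LEMMA** *Let $y$ be general and let $A,A'$ be distinct elements of $\mathcal A(y)$. Then:*

*(i) $\mathcal A(y)$ is finite and has at least $1430$ elements.*

*(ii) The common part of a divisor of $|A|$ and a divisor of $|A'|$ has degree at most 2.*

*(iii) $h^0(K+x_1+x_2-2A)=0$.*

*(iv) If $M-A$ and $M-A'$ are effective, then $\deg M\ge15$. If equality holds, then $h^0(M)=4$ and $h^0(M-x_1-x_2)=2$.*

PROOF (i) The degeneracy locus of $H^0(A)\to H^0(A|_{x_1+x_2})$ is a divisor $\Sigma$ in the threefold $W^1_9(C)\times C\times C$. By [HM], Theorem A, its fibre over a general point of the diagonal of $C\times C$ consists of
$$2\cdot\frac{15!}{9!\,7!}=1430$$
points. Near these points $\Sigma\to C\times C$ is quasi-finite, hence open. The statement follows.

(ii) By (c) the map $C\to\mathbf P^1\times\mathbf P^1$ defined by $A$ and $A'$ is birational onto its image. Hence $(C,A,A')$ determines $(x_1,x_2)$ up to finitely many choices. Consider the Severi variety of integral curves of bidegree $(9,9)$ and geometric genus 15. Each of its components has dimension $36+14=50$ and a nodal general member, (see [DS], Theorem B). So the triples $(C,A,A')$ with non nodal image depend on at most $49-6=43$ parameters, and do not occur for a general $y$. The fibres of the normalization of a nodal curve have length at most 2, which is the statement.

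(iii) By (b) we have $h^0(2A)=4$. The morphism $C\to\mathbf P^3$ given by $|2A|$ is birational onto its image, since otherwise the image would have degree at most 2 by (c). So it identifies only finitely many pairs of distinct points, and $h^0(2A-x_1-x_2)=2$ at a general point of $\mathcal H$. Now apply Riemann–Roch.

(iv) $A$ and $A'$ define two 2-dimensional subspaces of $H^0(M)$. If these share a non zero section, then $\deg M\ge 9+9-2=16$ by (ii). Otherwise $h^0(M)\ge4$, and $\deg M\ge15$ by (a).

Assume $\deg M=15$. Then $h^0(M)=4$, and by (a) and (c) $|M|$ is base point free and birational. So $M$ fails to separate only finitely many pairs of distinct points. Moreover $M-A$ is represented by an effective divisor of degree 6 imposing two conditions on $|M|$.

We use [F1], Theorem 0.1: on a general curve of genus $g$, if $0\le f<e$ and $r-e+f\ge0$, the series $g^r_d$ on which some effective divisor of degree $e$ imposes at most $e-f$ conditions form a family of dimension at most
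$$\rho(g,r,d)+e-f(r+1-e+f).$$
For $(g,r,d,e,f)=(15,3,15,6,4)$ this is $3+6-8=1$. Hence the pairs not separated by some such $M$ lie on a curve in $C\times C$, which the general pair $(x_1,x_2)$ avoids. ∎

Let $k$ be the function field of $C$, and $\Omega_k$ the space of rational 1-forms on $C$. The next result is the purpose of this section.

**(2.2) PROPOSITION** *Let $y$ be general, $N$ a 2-dimensional $k$-vector space and $\eta:\wedge^2N\to\Omega_k$ an isomorphism. Let $n_A\in N$, $A\in\mathcal A(y)$, be non zero vectors such that*
$$\eta(n_A,n_{A'})\in H^0(K-D_A)\quad\text{for all }A,A'.$$
*Partition $\mathcal A(y)$ according to the line $k\,n_A$, and assume that all the classes have the same cardinality. Then there is only one class.*

PROOF Assume that there are at least two classes. Then
$$G=\sum_A\mathcal O_C(D_A)\,n_A\subset N$$
is a rank two vector bundle. For $A\ne A'$ the form $\eta(n_A,n_{A'})$ vanishes on both $D_A$ and $D_{A'}$. By 2.1(ii) it vanishes on $D_A+D_{A'}-x_1-x_2$. Hence $\eta$ maps $\det G$ into $K+x_1+x_2$. Enlarging $G$ by elementary transformations at the zeros of this map, we can assume
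$$\det G=K+x_1+x_2,\qquad \deg G=30.$$
Let $M_A\subset G$ be the saturation of $\mathcal O_C(D_A)n_A\cong A$.

*Step 1: the subbundles $M_A$ are pairwise distinct.* Otherwise every class has at least two elements. Two classes give distinct line subbundles $M,M'$ of $G$, both of degree at least 15 by 2.1(iv). Since $M\oplus M'\to G$ is injective, both degrees are 15 and $M+M'=K+x_1+x_2$. Then
$$h^0(M-x_1-x_2)=h^1(M')=h^0(M')-1=3,$$
which contradicts 2.1(iv).

*Step 2: $h^0(G)\ge10$.* In the Grassmannian $Gr(2,H^0(G))$ consider the scheme $R$ of the subspaces on which $\eta$ vanishes. It is a linear section in the Plücker embedding, and it contains each $Gr(2,H^0(M_A))$.

Let $f$ be a rational function with polar divisor $D_A$, and let $P=\langle n_A,fn_A\rangle\in R$. A tangent vector to $R$ at $P$ is given by sections $g_1,g_2\in H^0(G)$, taken modulo $P$, such that
$$f\,\eta(n_A,g_1)=\eta(n_A,g_2).$$
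As a section of $G$, $n_A$ vanishes on $D_A$. So both forms $\eta(n_A,g_i)$ belong to $H^0(K+x_1+x_2-D_A)$. The equation then gives
$$\eta(n_A,g_1)\in H^0(K+x_1+x_2-2D_A),$$
and this space is zero by 2.1(iii). Therefore $g_1,g_2\in H^0(M_A)$.

Thus $R$ and its smooth subvariety $Gr(2,H^0(M_A))$ have the same tangent space at $P$, and the latter is an irreducible component of $R$. By Step 1 and 2.1(i), $R$ has at least 1430 components. By Bézout's theorem their number is at most the degree of the Grassmannian, ([Fu], 12.3.1). For $h^0(G)\le9$ this degree is at most $\deg Gr(2,9)=429$. Hence $h^0(G)\ge 10$.

*Step 3: a bundle with canonical determinant.* Put $G_0=G(-x_1-x_2)\cong G^\vee\otimes K$. Then $h^0(G_0)=h^1(G)=h^0(G)-2\ge8$. Choose $s\in H^0(G)$ not in $H^0(G_0)$, and for $i=1,2$ a line in the fibre $G_{x_i}$ containing $s(x_i)$. The local sections of $G$ with values in these lines form a bundle $F$ such that
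$$G_0\subset F\subset G,\qquad \det F=K,\qquad h^0(F)\ge9 .$$

We claim that $F$ is stable. If not, it has a quotient line bundle $Q$ of degree at most 14. Put $a=h^0(Q)$ and $b=h^0(K-Q)$. Then $a\le b$, $a+b\ge9$ and $ab\le15$. This forces $a\le2$, so that $14-\deg Q=b-a\ge5$. Hence $K-Q\subset G$ has degree at least 19, and $G$ has a quotient line bundle of degree at most 11. By Step 1 all the $A$'s, with at most one exception, map non trivially to this quotient. This contradicts 2.1(iv).

Finally, by Teixidor's theorem [T], on a general curve the map
$$\mathrm{Sym}^2H^0(F)\to H^0(\mathrm{Sym}^2F)$$
is injective for every stable rank two bundle $F$ with canonical determinant. Here the source has dimension at least 45, and the target has dimension $3g-3=42$. This is a contradiction. ∎

## 3. Moving $(C,x_1,x_2)$ on a complete intersection of four quadrics.

We start from the following result, see [BV] 3.11, 4.11, 4.12 and [FV], sections 2 and 3.

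**(3.1) THEOREM** (Bruno–Verra, Farkas–Verra) *Let $(C,A)\in\mathcal W$ be general. Then $K-A$ embeds $C$ in $\mathbf P^6$, where it lies on exactly four independent quadrics. These cut out a smooth surface $S$, and $\mathcal O_C(C)\cong A$. The system $|\mathcal O_S(C)|$ is a base point free net. A general pencil in it consists of integral curves with at most one node.*

The surface $S$ is regular, $K_S$ is the hyperplane class, and
$$K_S^2=16,\qquad K_S\cdot C=19,\qquad C^2=9,\qquad \chi(\mathcal O_S)=8,\qquad c_2(S)=80 .$$

Let $(y,A)\in\mathcal H$ be general. Then $D_A=x_1+x_2+\dots+x_9$ is reduced, and it is the base scheme of a general pencil in $|\mathcal O_S(C)|$. Let $\epsilon:\tilde S\to S$ be the blowing up of $D_A$, with exceptional curves $E_1,\dots,E_9$. These are sections of the fibration $\tilde S\to\mathbf P^1$. Marking $E_1$ and $E_2$ we obtain a rational curve
$$\Gamma_A:\mathbf P^1\to\overline{\mathcal M}_{15,2}$$
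through $y$. Marking also $E_3$ we obtain a rational curve in $\overline{\mathcal M}_{15,3}$. On both curves the standard classes have degrees
$$\lambda=8+14=22,\qquad \delta_0=80+9+4\cdot14=145,\qquad \psi_i=-E_i^2=1, \tag{3.2}$$
and both are disjoint from the other boundary divisors.

Let $Y\subset\overline{\mathcal M}_{15,2}$ be the open set of irreducible pointed curves without non trivial automorphisms, and let
$$\pi:X\to Y$$
be the universal curve, with its sections $\sigma_1,\sigma_2$. Both varieties are smooth, and $X$ is open in $\overline{\mathcal M}_{15,3}$.

**(3.3) LEMMA** *There are a $\mathbf P^1$-bundle $\mathcal U\to B$ over a smooth variety of dimension 43 and an étale map $e:\mathcal U\to Y$, whose restrictions to the fibres are the general curves $\Gamma_A$.*

PROOF A general member of the pencil, with its two points and its normal bundle in $S$, is again a point of $\mathcal H$. It gives back the same surface and the same pencil, because $2K_S-C$ is not effective. So the pencils depend on 43 parameters. Restricting their family to a general hypersurface $B$ in an open subset of $\mathcal H$, we get a $\mathbf P^1$-bundle $\mathcal U$ with a dominant, generically finite morphism $e$ to the stack $\overline{\mathcal M}_{15,2}$.

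The canonical class $13\lambda+\psi_1+\psi_2-2\delta$ of the stack has degree $-2$ on the fibres, by 3.2. Hence the ramification divisor of $e$ has degree 0 on them, and it misses the general fibre. The irreducible pointed curves with automorphisms form a locus of codimension at least 2, so its preimage in the étale locus does not dominate $B$. It now suffices to shrink $B$. ∎

The surfaces $\tilde S$ are the fibres of $\mathcal U\times_YX\to B$, and $\mathcal U\times_YX$ is étale over $X$. Therefore:

**(3.4) COROLLARY** *The map $\tilde S\to X$ is an immersion with trivial normal bundle $T_bB\otimes\mathcal O_{\tilde S}$, where $b\in B$ is the corresponding point. A general $\tilde S$ meets a given closed subset of $X$ of codimension at least 2 in finitely many points.*

We regard $E_3$ as a curve in $X$; it is the curve in $\overline{\mathcal M}_{15,3}$ considered above. These curves sweep out the divisor
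$$\mathcal E=\overline{\{(C,x_1,x_2,x_3)\ :\ C\text{ has gonality }9,\ \ h^0(A-x_1-x_2-x_3)>0\text{ for some }A\in W^1_9(C)\}} .$$
It is irreducible, because the Hurwitz space is irreducible and a general $A$ has full symmetric monodromy.

**(3.5) PROPOSITION** *$E_3$ has non negative degree on every effective divisor of $\overline{\mathcal M}_{15,3}$.*

PROOF It suffices to show that $\mathcal E\cdot E_3\ge0$. Since $\mathcal E$ meets a general fibre of $\pi$ transversally, its pull-back to $\tilde S$ contains $E_3$ with multiplicity one. So
$$\mathcal E\cdot E_3\ge E_3^2=-1 .$$
We will show that $\mathcal E\cdot E_3$ is even.

Let $\mathcal D_8\subset\overline{\mathcal M}_{15}$ and $\mathcal D_9\subset\overline{\mathcal M}_{17}$ be the divisors of 8-gonal and 9-gonal curves. By [HM], in genus $2d-1$ the $d$-gonal divisor has class
$$\frac{(2d-4)!}{d!\,(d-2)!}\big(6(d+1)\lambda-d\,\delta_0-\cdots\big),$$
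where the dots stand for the other boundary classes. Hence
$$\mathcal D_8=891\lambda-132\delta_0-\cdots,\qquad \mathcal D_9=2860\lambda-429\delta_0-\cdots .$$

Let $p:\overline{\mathcal M}_{15,3}\to\overline{\mathcal M}_{15}$ be the forgetful map. Let $j:\overline{\mathcal M}_{15,3}\to\overline{\mathcal M}_{17}$ be the map which glues a 3-pointed $\mathbf P^1$ to the three marked points. We determine the support of $j^*\mathcal D_9$. A curve in $\mathcal D_9$ is the stable model of an admissible cover of degree 9 of a tree of rational curves, ([HM]). Suppose that a component $C$ of the cover maps onto the component $L$ of the tree. If a connected component of the rest of the cover does not dominate $L$, then it meets $C$ within a single fibre of $C\to L$.

Let $C$ be smooth of genus 15 and gonality 9, with $j(C,x_1,x_2,x_3)\in\mathcal D_9$. Then $C\to L$ has degree 9, and nothing else dominates $L$. So $x_1,x_2,x_3$ lie in one fibre, and our point is in $\mathcal E$.

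Next we check that $j(\Delta_0)\not\subset\mathcal D_9$. A general point of $\Delta_0$ is given by a general curve $C$ of genus 14 with five general points $x_1,x_2,x_3,q_1,q_2$, the last two being glued. In an admissible cover, $C\to L$ would have degree 8 or 9.

- In degree 9, each of the sets $\{x_1,x_2,x_3\}$ and $\{q_1,q_2\}$ lies in a fibre. Since $\dim G^1_9(C)=2$, such 5-tuples depend on only 4 parameters.
- In degree 8, just one other component dominates $L$, so at least one of the two sets lies in a fibre. This is impossible for general points, because $G^1_8(C)$ is finite.

It follows that, for some integers $m,m'\ge0$,
$$j^*\mathcal D_9=m\,\mathcal E+m'\,p^*\mathcal D_8+(\text{boundary divisors other than }\Delta_0).$$
We have $j^*\lambda=\lambda$ and $j^*\delta_0=\delta_0-\psi_1-\psi_2-\psi_3+\cdots$. The other $j^*\delta_i$ involve only boundary classes different from $\delta_0$. The Picard group of the stack $\overline{\mathcal M}_{15,3}$ is freely generated by $\lambda$, the $\psi_i$ and the boundary classes, ([AC2]). Comparing the coefficients of $\psi_3$, we see that $m$ divides $429$. So $m$ is odd. On the other hand, by 3.2,
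$$m\,(\mathcal E\cdot E_3)=(2860\cdot22-429\cdot142)-m'(891\cdot22-132\cdot145)=2002-462\,m' .$$
Hence $\mathcal E\cdot E_3$ is even. ∎

**(3.6) PROPOSITION** *Let $\phi:X\dashrightarrow Z'$ be a dominant rational map to a smooth projective variety, and let $\mathcal L$ be the pull-back by $\phi$ of a pseudoeffective line bundle. Assume that $K_{\tilde S}-\mathcal L|_{\tilde S}$ is effective for a general $\tilde S$. Then*
$$\mathcal L|_{\tilde S}\cong\mathcal O_{\tilde S}(\beta_1E_1+\beta_2E_2),$$
*where the integers $\beta_1,\beta_2$ depend only on $\mathcal L$.*

PROOF The pull-back is taken on the domain of $\phi$, whose complement has codimension at least 2. It is the restriction to $X$ of a pseudoeffective class on $\overline{\mathcal M}_{15,3}$.

By [AC2], $\mathrm{Pic}\,X$ is generated by $\pi^*\mathrm{Pic}\,Y$, $\omega_\pi$, $\sigma_1$ and $\sigma_2$. Denoting by $f$ the class of a fibre of $\tilde S\to\mathbf P^1$, we can therefore write
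$$\mathcal L|_{\tilde S}=aK_{\tilde S}+bf+\beta_1E_1+\beta_2E_2$$
with integer coefficients depending only on $\mathcal L$.

The curves in $|\epsilon^*K_S|$ cover a dense subset of $X$ as $\tilde S$ varies, and so do those in $|\epsilon^*C|$. So $\mathcal L$ is non negative on them, and also on $E_3$ by 3.5. Moreover $(K_{\tilde S}-\mathcal L)\cdot\epsilon^*K_S\ge0$ by assumption. These conditions read
$$0\le16a+19b\le16,\qquad 19a+9b\ge0,\qquad b\ge a .$$
If $a\ge1$, the third gives $16a+19b\ge35$. If $a\le-1$, the second gives $16a+19b\ge\frac{217}{9}|a|>16$. Hence $a=0$, and then $b=0$. ∎

## 4. Proof of the main theorem.

It suffices to treat $n=3$. Throughout this section we assume, by contradiction, that $\mathcal M_{15,3}$ is not rationally connected. The base of the maximal rationally connected fibration is not uniruled, ([Ko] IV.5, [GHS]). So we have a dominant rational map
$$\varphi:X\dashrightarrow Z$$
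to a smooth, projective, non uniruled variety of dimension $z\ge1$. By [BDPP], $K_Z$ is pseudoeffective.

Suppose that $\varphi$ is constant on the general fibres of all three forgetful maps to $\mathcal M_{15,2}$. Then it factors through $\mathcal M_{15}$, which is rationally connected by [BV], and this is impossible. After renumbering the points, we can therefore assume that $\varphi$ does not contract the general fibre $C$ of $\pi$.

For a general $(y,A)$ let $V_A\subset Z$ be the closure of $\varphi(\tilde S)$. These subvarieties cover a dense subset of $Z$. If $V_A$ were a curve, it would be rational, because $\tilde S$ is regular. Hence *$V_A$ is a surface*, and $z\ge2$.

Fix a general $y$ and put $U=T_yY$. Let $v_A\in U$ be a non zero tangent vector to $\Gamma_A$, so that $U/\langle v_A\rangle=T_bB$. Let $N$ be the normal space of the map $\varphi|_C$ at the generic point of $C$. It is a $k$-vector space of dimension $z-1$. The normal bundle of $C$ in $X$ is $U\otimes\mathcal O_C$, so $d\varphi$ induces a map $U\to N$ whose image spans $N$ over $k$. We denote by
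$$n_A\in N$$
the image of $v_A$. It is non zero, because $V_A$ is a surface and $C$ is a general fibre of $\tilde S$.

**(4.1) LEMMA** *There is an isomorphism $\theta:\wedge^{z-1}N\to\Omega_k$ such that, for every $A\in\mathcal A(y)$ and all $u_2,\dots,u_{z-1}\in U$:*

*(i) $\theta(v_A,u_2,\dots,u_{z-1})\in H^0(K-D_A)$.*

*(ii) If this form is zero, then the normal vector fields to $V_A$ induced by the classes of $u_2,\dots,u_{z-1}$ in $T_bB$ are linearly dependent at a general point of $\tilde S$.*

PROOF Let $\mathcal L=\varphi^*K_Z$. Pulling back forms gives a map $\mathcal L\to\Omega^z_X$, which is non zero at a general point. By 3.4, restricting it to $\tilde S$ we obtain
$$\mathcal L|_{\tilde S}\to\Omega_X^z|_{\tilde S}\to\wedge^{z-2}(T_bB)^\vee\otimes K_{\tilde S}. \tag{4.2}$$
This composition is non zero, since $\varphi$ is dominant and $\varphi|_{\tilde S}$ is generically finite. So 3.6 applies, and $\mathcal L|_{\tilde S}$ has a rational section $\tau_A$ with divisor $\beta_1E_1+\beta_2E_2$.

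The restrictions $\tau_A|_C$ all have divisor $\beta_1x_1+\beta_2x_2$. After scaling, they are one and the same rational section $\tau$ of $\mathcal L|_C$. The image of $\tau$ under
$$\mathcal L|_C\to\Omega^z_X|_C\to\wedge^{z-1}U^\vee\otimes K$$
comes from a volume form on $Z$. It therefore defines an isomorphism $\theta:\wedge^{z-1}N\to\Omega_k$.

Now apply 4.2 to $\tau_A$, and evaluate on the classes of $u_2,\dots,u_{z-1}$. The result is a 2-form $\omega$ on $\tilde S$ which is regular outside $E_1\cup E_2$. As a form on $S$ it is regular outside a finite set, hence everywhere. So $\omega$ is pulled back from $S$, and it vanishes on $E_1+\dots+E_9$.

Up to sign, $\theta(v_A,u_2,\dots,u_{z-1})$ is the contraction of $\omega|_C$ with $v_A$, and $v_A$ trivializes the normal bundle of $C$ in $\tilde S$. This proves (i).

If the contraction is zero, then $\omega\in H^0(S,K_S-C)$. This space is zero, because $(K_S-C)\cdot K_S=-3$. So $\omega=0$, which is (ii). ∎

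**(4.3) PROPOSITION** *The vectors $n_A$, $A\in\mathcal A(y)$, are all proportional over $k$.*

PROOF Partition $\mathcal A(y)$ according to the line $k\,n_A$. The cardinality of the class of $A$ is a constructible function on the irreducible variety $\mathcal H$. So all the classes have the same cardinality.

Assume that there are at least two classes, so that $z\geq 3$, and choose general $u_3,\dots,u_{z-1}\in U$. Since $U$ spans $N$, the quotient $N'$ of $N$ by these vectors is 2-dimensional. In $N'$ the $n_A$ remain non zero, and non proportional ones remain non proportional. By 4.1(i), the space $N'$ and the form
$$\eta=\theta(\,\cdot\,,\,\cdot\,,u_3,\dots,u_{z-1})$$
satisfy the hypotheses of 2.2. So there is only one class, a contradiction. ∎

**(4.4) PROPOSITION** *For a general $y$, the surface $V_A$ does not depend on $A\in\mathcal A(y)$.*

PROOF This is clear if $z=2$, so let $z\ge3$. Take $A'\ne A$, and let $w\in T_bB$ be the class of $v_{A'}$. By 4.3,
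$$\theta(v_A,v_{A'},u_3,\dots,u_{z-1})=0\quad\text{for all }u_i\in U.$$
At a general point of $\tilde S$, the vectors of $T_bB$ span the normal space of $V_A$ in $Z$. So 4.1(ii) implies that the normal vector field to $V_A$ induced by $w$ is zero.

Let $y(t)$ be a local parametrization of $\Gamma_{A'}$ with $y(0)=y$. Lift it by the étale map $e$ to an arc in $\mathcal U$, starting at the point given by $(y,A)$. Let $b(t)$ be the projection of this arc to $B$. For small $t$ the point $y(t)$ is still general, and $\Gamma_{A'}$ is one of the pencils through it. So the previous paragraph applies to the vector $b'(t)$.

Hence $\varphi$ has generic rank 2 on the total space of the family of surfaces $\tilde S_{b(t)}$, and it maps all of them to $V_A$. The surface $\tilde S_{b(t)}$ contains the fibre of $\pi$ over $y(t)$. The images of these fibres are Zariski dense in $V_{A'}$. Therefore $V_{A'}=V_A$. ∎

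(4.5) *PROOF OF THE MAIN THEOREM* By 4.4 we can write $V_y=V_A$, and $y\mapsto V_y$ is a rational map from $Y$ to the Chow variety of $Z$. This map is constant along a general $\Gamma_A$. Let
$$\mathcal V\to T$$
be a morphism of smooth projective varieties which is birational to the universal family over the closure of its image. Sending $x$ to $(V_{\pi(x)},\varphi(x))$ defines a dominant rational map
$$\phi:X\dashrightarrow\mathcal V .$$
It maps a general $\tilde S$ dominantly to a general fibre $V$ of $\mathcal V\to T$.

The surface $V$ is not uniruled, because $Z$ is not. So it has non negative Kodaira dimension. The relative canonical bundle of a fibration of smooth projective varieties is pseudoeffective when the general fibre has non negative Kodaira dimension, ([BP]). Thus $K_{\mathcal V/T}$ is pseudoeffective.

Put $\mathcal L=\phi^*K_{\mathcal V/T}$. By 3.4, $\phi$ is defined outside a finite subset of $\tilde S$, so $\mathcal L|_{\tilde S}$ is the pull-back of $K_V$. By the ramification formula, $K_{\tilde S}-\mathcal L|_{\tilde S}$ is effective. Then 3.6 gives
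$$h^0(V,mK_V)\le h^0\big(\tilde S,\,m\beta_1E_1+m\beta_2E_2\big)\le1\qquad\text{for all }m\geq 1.$$
Hence $V$ has Kodaira dimension zero. It is regular, being dominated by $\tilde S$. So its minimal model is a K3 or an Enriques surface.

The curves $\varphi(C)$ cover a dense subset of $Z$, so they are not rational. A very general curve of genus 15 has no map of degree at least 2 onto an irrational curve. Hence a very general $C$ is birational to a curve on a projective K3 or Enriques surface.

These surfaces form countably many families of dimension at most 19. On each of them, integral curves of geometric genus 15 move in families of dimension at most 15. Indeed the tangent space to such a family at a general point injects into the sections of the normal sheaf of the normalization map modulo torsion, ([AC1]), and this is a subsheaf of the canonical bundle of the curve. Since
$$19+15<42=\dim\mathcal M_{15},$$
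we have reached a contradiction. Therefore $\mathcal M_{15,3}$ is rationally connected, and so are its images $\mathcal M_{15,n}$, $n\le2$. ∎

**(4.6) REMARK** If we mark $n\le9$ base points of the pencil, then by 3.2 the canonical class of $\overline{\mathcal M}_{15,n}$ has degree
$$13\cdot22-2\cdot145+n=n-4$$
on the resulting curve. So $n=3$ is the last value for which these curves have negative canonical degree. For $n=4$ they have degree zero and cover only a locus of codimension two, and our argument gives no conclusion.

## 5. References

[AB] D. Agostini, I. Barros, *Pencils on surfaces with normal crossings and the Kodaira dimension of $\overline{\mathcal M}_{g,n}$*, Forum Math. Sigma **9** (2021).

[AC1] E. Arbarello, M. Cornalba, *Su una congettura di Petri*, Comment. Math. Helv. **56** (1981), 1–38.

[AC2] E. Arbarello, M. Cornalba, *The Picard groups of the moduli spaces of curves*, Topology **26** (1987), 153–171.

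[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer (1985).

[Ba] I. Barros, *Geometry of the moduli space of $n$-pointed K3 surfaces of genus 11*, Bull. London Math. Soc. **50** (2018).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013), 201–248.

[Be] L. Benzo, *Uniruledness of some moduli spaces of stable pointed curves*, J. Pure Appl. Algebra **218** (2014), arXiv:1206.1424.

[BP] B. Berndtsson, M. Păun, *Bergman kernels and the pseudoeffectivity of relative canonical bundles*, Duke Math. J. **145** (2008), 341–378.

[BV] A. Bruno, A. Verra, *$\mathcal M_{15}$ is rationally connected*, in Projective Varieties with Unexpected Properties, de Gruyter (2005), 51–65, arXiv:math/0501455.

[CR] M.C. Chang, Z. Ran, *The Kodaira dimension of the moduli space of curves of genus 15*, J. Differential Geom. **24** (1986), 205–220.

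[DS] T. Dedieu, E. Sernesi, *Equigeneric and equisingular families of curves on surfaces*, Publ. Mat. **61** (2017), 175–212.

[F1] G. Farkas, *Higher ramification and varieties of secant divisors on the generic curve*, J. London Math. Soc. **78** (2008), 418–440.

[F2] G. Farkas, *Non-abelian Brill–Noether divisors and the Kodaira dimension of $\overline{\mathcal M}_{19}$ and $\overline{\mathcal M}_{20}$*, arXiv:2612.45211.

[Fu] W. Fulton, *Intersection Theory*, second edition, Springer (1998).

[FV] G. Farkas, A. Verra, *The moduli space of curves of genus 16 is uniruled*, arXiv:2610.12364. See also their *On the Kodaira dimension of $\overline{\mathcal M}_{16}$*, arXiv:2008.08852.

[GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. **16** (2003), 57–67.

[HM] J. Harris, D. Mumford, *On the Kodaira dimension of the moduli space of curves*, Invent. Math. **67** (1982), 23–86.

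[Ka] İ. Kadıköylü, *Variety of quadrics containing a projective curve*, Int. Math. Res. Not. (2019).

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer (1996).

[T] M. Teixidor i Bigas, *Petri map for rank two bundles with canonical determinant*, Compos. Math. **144** (2008), 705–720.

[Ve] A. Verra, *The unirationality of the moduli spaces of curves of genus 14 or lower*, Compos. Math. **141** (2005), 1425–1444.

[Vo] C. Voisin, *Green's generic syzygy conjecture for curves of even genus lying on a K3 surface*, J. Eur. Math. Soc. **4** (2002), 363–404.
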